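\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\par\smallskip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Nonlinear nonlocal operators and the Liouville theorem]{Characterization of nonlinear nonlocal operators satisfying the Liouville theorem. The $p$-Laplacian with singular jump measures}
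\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded weak solutions of
$$
\textup{P.V.}\int \varphi\big(u(x+z)-u(x)\big)\dd\mu(z)=0\quad\text{in }\R^d,
$$
where $\varphi(t)$ behaves like $|t|^{p-2}t$, $1<p<\infty$, and $\mu\ge0$ is symmetric with $\int(|z|\wedge1)^p\dd\mu<\infty$. For $\varphi(t)=t$, Alibaud, del Teso, Endal and Jakobsen proved that the solutions are the functions periodic with respect to the closed subgroup generated by $\supp(\mu)$. We prove this for every $p$ and every $\mu$ that has, at infinity, a moment of order larger than $pd/(d+p-1)$. No regularity, scaling or nondegeneracy is asked of $\mu$, and no continuity of $u$. The Liouville property then holds exactly when the subgroup is $\R^d$, whatever the value of $p$. No moment is needed if $u$ is uniformly continuous, if $\mu$ is atomic or has an absolutely continuous part, or if $\varphi$ is linear up to second order at the origin. The proofs rest on a weighted energy estimate for pairs of solutions.
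\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Liouville's theorem says that a bounded harmonic function on $\R^d$ is constant. We ask which nonlinear nonlocal operators
\begin{equation}\label{op}
\Levy^\mu_\varphi[u](x):=\textup{P.V.}\int_{\R^d\setminus\{0\}}\varphi\big(u(x+z)-u(x)\big)\dd\mu(z)
\end{equation}
share this property. Here $\mu\ge0$ is a symmetric measure, and the model nonlinearity is $\varphi(t)=|t|^{p-2}t$ with $1<p<\infty$.

\medskip

These operators are the first variations of translation invariant convex energies such as $\iint|u(x+z)-u(x)|^p\dd\mu(z)\dd x$. They include the fractional $p$-Laplacian \cite{DKP}, nonlocal $p$-Laplacians with integrable kernels \cite{AMRT}, nonlinear mean value operators \cite{dTL}, and finite difference schemes. For $\varphi(t)=t$ they are the generators of symmetric pure jump L\'evy processes.

\medskip

The linear case is well understood. Extending the theorem of Choquet and Deny \cite{CD}, Alibaud, del Teso, Endal and Jakobsen \cite{ADEJ18} showed that the bounded solutions are the functions periodic with respect to the closed subgroup $G_\mu$ generated by $\supp(\mu)$. Later work treats nonsymmetric operators and Fourier multipliers \cite{ADEJ20,BS,BSS}, positive or growing solutions \cite{Ku,GK}, and Lie groups \cite{BF,KL}. All of it is linear. The nonlinear Liouville theorems that we know of come from H\"older or Harnack estimates. These need a kernel of a prescribed fractional shape \cite{DKP,Co,BLS,CK}, or a graph with volume doubling and a Poincar\'e inequality \cite{HS}. We are not aware of a characterization for $p\ne2$.

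\medskip

Our main result is that the periodicity theorem of \cite{ADEJ18} holds for all $p\in(1,\infty)$ as soon as $\mu$ has a moment of order $\alpha>pd/(d+p-1)$ at infinity (cf.\ Theorem \ref{thm:moment}). This threshold is smaller than $p$, and the measure is otherwise arbitrary. It may be infinite near the origin and singular continuous, and all its convolution powers may be singular. The Liouville property is then equivalent to $G_\mu=\R^d$ (cf.\ Corollary \ref{cor:liouville}).

\medskip

We also obtain periodicity for heavier tails in four situations (cf.\ Theorem \ref{thm:tails}). Two of them put no condition at all on $\mu$, and each of these two contains the theorem of \cite{ADEJ18}. We do not settle the statement with no extra hypothesis whatsoever; Remark \ref{rem:open} describes the case that remains.

\medskip

The linear proof begins by mollifying the solution, which is impossible here. We compare instead $u$ with its translates. The main tool says that the energy of $u$ stays small on average even under a weight concentrated where $u(\cdot+h)-u$ is large (cf.\ Proposition \ref{prop:key}). We then let $h$ be a random sum of jumps with a drift. This gives an estimate of Morrey type in $L^q$ for large $q$, with an error that can be absorbed, and no Sobolev inequality for $\mu$ is needed.

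Several ingredients are adapted from earlier work. Testing with the solution times a function of its difference quotients goes back to Ladyzhenskaya and Ural'tseva \cite{LU}. Difference quotients and Morrey embeddings are used for the fractional $p$-Laplacian in \cite{BLS}. The sliding argument of Section \ref{sec:tails} is a variant of those in \cite{CD,ADEJ18}, and the overlap condition used there is Mineka's \cite{Mi}. The passage from a linear to a nonlinear Liouville theorem through convex functions of the solution is in the spirit of Kendall \cite{Ke}.

\bigskip

\noindent\textbf{Outline of the paper.} Section \ref{sec:as} contains the assumptions and Section \ref{sec:main} the results. The energy estimates are in Section \ref{sec:energy}. Theorems \ref{thm:moment} and \ref{thm:tails} are proved in Sections \ref{sec:moment} and \ref{sec:tails}, independently of each other. Examples are given in Section \ref{sec:ex}, and a technical lemma is proved in the appendix.

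\subsubsection*{General notation}

We write $a\wedge b=\min\{a,b\}$, $a_\pm=\max\{\pm a,0\}$, and $|E|$ for the Lebesgue measure of $E$. We set
$$
\nabla_zf(x):=f(x+z)-f(x),\qquad \Gamma(f)(x):=\int|\nabla_zf(x)|^p\dd\mu(z),
$$
and $\dd m:=\dd\mu(z)\dd x$. A pair $(x,z)$ is an \emph{edge} with endpoints $x$ and $x+z$. We regard $\nabla f$ as a function of the edge, and denote by $f^\vee$ and $f^\wedge$ the larger and the smaller of the values of $f$ at the endpoints. By the symmetry of $\mu$, the measure $m$ is invariant under the reversal $(x,z)\mapsto(x+z,-z)$. So if $S\ge0$ is invariant under reversal and $W\geq0$,
\begin{equation}\label{sym}
\iint S\,W^\vee\dd m\le2\iint S\,W(x)\dd m.
\end{equation}
Constants $c,C>0$ may depend on $d,p,\mu,\varphi$, on fixed exponents, and on a bound for the $L^\infty$ norms of the solutions involved. They do not depend on radii, centers, or the parameters $\lambda,n,k$ below.

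\section{Assumptions and weak solutions}\label{sec:as}

Throughout, $1<p<\infty$ and $\mu$ is a Radon measure on $\R^d\setminus\{0\}$ such that
\begin{equation}\label{Amu}\tag{$\textup{A}_\mu$}
\mu\ge0,\qquad \mu\text{ is symmetric},\qquad \int(|z|\wedge1)^p\dd\mu(z)<\infty.
\end{equation}
The function $\varphi:\R\to\R$ is odd, and for each $T>0$ there are $c,C>0$ with
\begin{equation}\label{Aphi}\tag{$\textup{A}_\varphi$}
c\,(|a|+|b|)^{p-2}\le\frac{\varphi(a)-\varphi(b)}{a-b}\le C\,(|a|+|b|)^{p-2}\quad\forall a\ne b\in[-T,T].
\end{equation}
In particular, $t\varphi(t)\ge c|t|^p$ and $|\varphi(t)|\le C|t|^{p-1}$ on $[-T,T]$.

\begin{example}
The function $|t|^{p-2}t$ satisfies \eqref{Aphi}. Every odd $C^1$ function with $\varphi'>0$ satisfies it with $p=2$, for instance $\sinh t$ or $t/\sqrt{1+t^2}$.
\end{example}

\begin{definition}
A function $u\in L^\infty(\R^d)$ is a \emph{bounded weak solution} of $\Levy^\mu_\varphi[u]=0$, or simply a \emph{solution}, if $\Gamma(u)\in L^1_{\textup{loc}}(\R^d)$ and
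\begin{equation}\label{weak}
\iint\varphi(\nabla u)\,\nabla\psi\dd m=0\qquad\forall\psi\in C^\infty_{\textup c}(\R^d).
\end{equation}
\end{definition}

If $u$ is a solution, so are $-u$ and all the translates of $u$.

\section{Characterization in terms of subgroups of $\R^d$}\label{sec:main}

\subsection{Reminders on periods}

Let $G_\mu$ be the closed subgroup of $\R^d$ generated by $\supp(\mu)$. A vector $g$ is a \emph{period} of $u\in L^\infty(\R^d)$ if $u(\cdot+g)=u$ a.e., and $u$ is \emph{$G_\mu$-periodic} if every $g\in G_\mu$ is a period. Translations are continuous in $L^1_{\textup{loc}}$, so the periods form a closed subgroup. By Fubini's theorem,
\begin{equation}\label{per}
u\text{ is $G_\mu$-periodic}\quad\Longleftrightarrow\quad\nabla u=0\ \ m\text{-a.e.}
\end{equation}
Hence bounded $G_\mu$-periodic functions are solutions. The converse in the linear case is the following result, where $\Levy^\mu$ denotes \eqref{op} with $\varphi(t)=t$.

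\begin{theorem}[{\cite[Section 4]{ADEJ18}}]\label{thm:linear}
Assume \eqref{Amu} with $p=2$, and let $u\in L^\infty(\R^d)$. Then $\Levy^\mu[u]=0$ in $\mathcal D'(\R^d)$ if and only if $u$ is $G_\mu$-periodic.
\end{theorem}

\subsection{Periodicity of the solutions of $\Levy^\mu_\varphi[u]=0$}

Our main result holds under the moment condition
\begin{equation}\label{Amom}\tag{$\textup{A}_{\textup M}$}
\int_{|z|>1}|z|^\alpha\dd\mu(z)<\infty\quad\text{for some}\quad\alpha>\frac{pd}{d+p-1}.
\end{equation}

\begin{theorem}\label{thm:moment}
Assume \eqref{Amu}, \eqref{Aphi} and \eqref{Amom}. Then $u\in L^\infty(\R^d)$ is a weak solution of $\Levy^\mu_\varphi[u]=0$ if and only if it is $G_\mu$-periodic.
\end{theorem}

The second result concerns heavier tails. We put $\bar p:=\max\{1,p-1\}$.

\begin{theorem}\label{thm:tails}
Assume \eqref{Amu} and \eqref{Aphi}. A bounded weak solution $u$ is $G_\mu$-periodic in each of the following cases:
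\begin{enumerate}[{\rm(a)}]
\item\label{t:uc} $u$ is uniformly continuous.
\item\label{t:overlap} $G_\mu$ is contained in the closed subgroup generated by the vectors $g$ for which $\mu+\delta_0$ and its translate by $g$ are not mutually singular. This holds if $\mu$ is purely atomic, or has a nonzero absolutely continuous part.
\item\label{t:cramer} $\int_{|z|>1}(\log|z|)^{\bar p}\dd\mu<\infty$, and some probability measure $\mu_0\le C\mu$ satisfies Cram\'er's condition $\limsup_{|\xi|\to\infty}|\widehat{\mu_0}(\xi)|<1$.
\item\label{t:smooth} $p=2$ and $\varphi(t)=at+O(t^2)$ as $t\to0$ for some $a>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\varphi(t)=t$, the mollifications of a bounded distributional solution are uniformly continuous weak solutions. So \eqref{t:uc} and \eqref{t:smooth} each contain Theorem \ref{thm:linear}. That theorem is used below only in the proof of \eqref{t:smooth}.
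\end{remark}

\subsection{The Liouville theorem as a consequence of periodicity}

\begin{corollary}\label{cor:liouville}
Assume \eqref{Amu}, \eqref{Aphi}, and either \eqref{Amom} or one of the conditions \eqref{t:overlap}--\eqref{t:smooth} of Theorem \ref{thm:tails}. The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item Every bounded weak solution of $\Levy^\mu_\varphi[u]=0$ is a.e.\ constant.
\item $G_\mu=\R^d$.
\item There is no $\xi\ne0$ such that $\xi\cdot z\in2\pi\Z$ for all $z\in\supp(\mu)$.
\end{enumerate}
If {\rm(i)} is restricted to uniformly continuous solutions, the equivalence holds under \eqref{Amu} and \eqref{Aphi} alone.
\end{corollary}

\begin{proof}
Theorems \ref{thm:moment} and \ref{thm:tails} give (ii) $\Rightarrow$ (i). If (iii) fails, $\cos(\xi\cdot x)$ is a nonconstant solution, so (i) $\Rightarrow$ (iii). Finally (iii) $\Rightarrow$ (ii), because a proper closed subgroup of $\R^d$ lies in the kernel of a nontrivial character.
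\end{proof}

\begin{remark}\label{rem:open}
We do not know whether periodicity holds under \eqref{Amu} and \eqref{Aphi} alone, and we do not claim that the exponent in \eqref{Amom} is optimal. A counterexample would need all of the following at once: a solution that is not uniformly continuous, a nonlinearity outside \eqref{t:smooth}, and a singular measure with a diffuse part that violates \eqref{Amom}, \eqref{t:overlap} and \eqref{t:cramer}.
\end{remark}

\section{Weighted energy estimates}\label{sec:energy}

In this section we assume only \eqref{Amu} and \eqref{Aphi}. For $R\ge1$ and $y\in\R^d$, let
$$
w(x)=w_{R,y}(x):=e^{-|x-y|/R},\qquad\rho(z):=\frac{|z|}R\wedge1,\qquad\eta(R):=\int\rho^p\dd\mu.
$$
Then $|\nabla w|\le\rho\,w^\vee$, and $\eta(R)\to0$ as $R\to\infty$ by dominated convergence. For a fixed $q\ge p$ and $r\ge1$ we use the norms
$$
\|f\|_r:=\sup_{y\in\R^d}\Big(r^{-d}\int_{B_r(y)}|f|^q\dd x\Big)^{1/q}.
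$$
Covering by balls shows that $\int|f|^qw_{R,y}\dd x\le CR^d\|f\|_R^q$ and
\begin{equation}\label{norms}
\|f\|_R\le C\|f\|_r,\qquad\|f\|_r\le(R/r)^{d/q}\|f\|_R\qquad(1\le r\le R).
\end{equation}

\subsection{Estimates for one solution}

Let $\mathcal A$ be the set of $f\in L^\infty(\R^d)$ with $\sup_y\int_{B_1(y)}\Gamma(f)\dd x<\infty$. It is an algebra, stable under composition with locally Lipschitz functions. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:test}
Every solution belongs to $\mathcal A$, and \eqref{weak} holds with $\psi=fw$ for all $f\in\mathcal A$.
\end{lemma}

By \eqref{sym}, $\iint(|\nabla f|^p+\rho^p)w^\vee\dd m<\infty$ for $f\in\mathcal A$. Hence all the integrals in this section are finite.

\begin{lemma}\label{lem:cacc}
If $u$ is a solution and $q\ge p$, then
$$
\iint|\nabla u|^q\,w(x)\dd m\le C\eta(R)R^d\|u\|_R^q.
$$
In particular, $\int_{B_R(y)}\Gamma(u)\dd x\le C\eta(R)R^d$.
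\end{lemma}

\begin{proof}
Let $j(t):=|t|^{q-p}t$ and $U:=|u|^\vee$. We have
$$
\nabla(j(u)w)=w^\vee\,\nabla j(u)+j(u^*)\nabla w,
$$
where $u^*$ is the value of $u$ at the endpoint where $w$ is smaller. Moreover $\varphi(\nabla u)\nabla j(u)\ge c|\nabla u|^pU^{q-p}$. Testing with $j(u)w$ and using H\"older's inequality,
\begin{align*}
X:=\iint|\nabla u|^pU^{q-p}w^\vee\dd m&\le C\iint|\nabla u|^{p-1}U^{q-p+1}\rho\,w^\vee\dd m\\
&\le CX^{1-1/p}\Big(\iint U^q\rho^pw^\vee\dd m\Big)^{1/p}.
\end{align*}
By \eqref{sym}, the last integral is at most
$$
2\int\rho^p\int\big(|u(x)|^q+|u(x+z)|^q\big)w(x)\dd x\dd\mu(z)\le C\eta(R)R^d\|u\|_R^q.
$$
The first claim follows because $|\nabla u|\le2U$. The second is the case $q=p$.
\end{proof}

\subsection{Estimates for two solutions}

\begin{proposition}\label{prop:key}
Let $u,\tilde u$ be solutions, $v:=\tilde u-u$, and $\lambda\ge1$.
\begin{enumerate}[{\rm(a)}]
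\item\label{k:a} If $\Theta:\R\to(0,\infty)$ is locally Lipschitz and $0\le\Theta'\le\lambda\Theta$, then
$$
\int\Gamma(\tilde u)\,\Theta(v)\,w\dd x\le C\lambda^p\eta(R)\int\Theta(v)\,w\dd x.
$$
\item\label{k:b} We have
$$
\iint(\nabla v)_-^{\bar p}\,\big(1\wedge\lambda(\nabla v)_-\big)\,e^{\lambda v(x)}w(x)\dd m\le C\eta(R)\int e^{\lambda v}w\dd x.
$$
\end{enumerate}
The constants do not depend on $\Theta$, $\lambda$, $R$ or $y$.
\end{proposition}

\begin{proof}
Write $\Theta$ for $\Theta(v)$, and put
$$
W:=\Theta w,\qquad s:=|\nabla u|+|\nabla\tilde u|,\qquad F:=\varphi(\nabla\tilde u)-\varphi(\nabla u).
$$
By \eqref{Aphi}, $F$ has the sign of $\nabla v$ and
\begin{equation}\label{F}
c\,s^{p-2}|\nabla v|\le|F|\le Cs^{p-2}|\nabla v|\le Cs^{p-1}
\end{equation}
on edges with $s>0$. Edges with $s=0$ contribute nothing to the terms involving $s$ or $F$. Let $w^+$ be the value of $w$ at the endpoint where $v$ is larger. Then
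\begin{equation}\label{prod}
\nabla W=w^+\nabla\Theta+\Theta^\wedge\nabla w,\qquad\Theta^\vee w^+\le W^\vee,\qquad\Theta^\wedge|\nabla w|\le\rho W^\vee.
\end{equation}
We estimate the three quantities
$$
I:=\iint|F||\nabla\Theta|\,w^+\dd m,\qquad J:=\iint s^pW^\vee\dd m,\qquad Q:=\iint\rho^pW^\vee\dd m.
$$
By \eqref{sym}, $Q\le2\eta(R)\int W\dd x$.

\step{1}{The difference of the equations.}
Test both equations with $W$ and subtract. Since $F\,\nabla\Theta\ge0$, \eqref{prod} gives
\begin{equation}\label{I}
I\le\iint|F|\,\Theta^\wedge|\nabla w|\dd m\le C\iint s^{p-1}\rho W^\vee\dd m\le CJ^{1-1/p}Q^{1/p}.
\end{equation}

\step{2}{Each equation separately.}
We have $\nabla(uW)=W^\vee\nabla u+u^*\nabla W$, where now $u^*$ is the value of $u$ at the endpoint where $W$ is smaller. Test the equation for $u$ with $uW$, test the one for $\tilde u$ with $\tilde uW$, and add. Using \eqref{prod},
\begin{equation}\label{J0}
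J\le C\iint s^{p-1}|\nabla\Theta|\,w^+\dd m+C\iint s^{p-1}\rho W^\vee\dd m.
\end{equation}
Let $\eps>0$. If $|\nabla v|\le\eps s/\lambda$, then $|\nabla\Theta|\le\lambda|\nabla v|\Theta^\vee\le\eps s\Theta^\vee$. Otherwise $|F|\ge c\eps s^{p-1}/\lambda$ by \eqref{F}. In both cases
$$
s^{p-1}|\nabla\Theta|\,w^+\le\eps s^pW^\vee+\frac{C\lambda}\eps|F||\nabla\Theta|\,w^+.
$$
Insert this in \eqref{J0} with $\eps$ small, and apply Young's inequality to the last term of \eqref{J0}. We obtain
\begin{equation}\label{J}
J\le C(\lambda I+Q).
\end{equation}
Together with \eqref{I} and Young's inequality this gives $J\le C\lambda^pQ$, which proves \eqref{k:a}.

\step{3}{The exponential weight.}
Now let $\Theta=e^{\lambda v}$, so that $|\nabla\Theta|\ge\lambda|\nabla v|\Theta^\wedge$. We bound the integrand $Y:=|F|\Theta^\wedge|\nabla w|$ in \eqref{I} more carefully, in three cases.

If $|z|\ge R$, then $\rho=1$ and $Y\le C\rho^pW^\vee$.

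If $|z|<R$ and $\lambda|\nabla v|\ge6\rho$, then $|\nabla w|\le3\rho w^+$, and so $Y\le\frac12|F||\nabla\Theta|w^+$.

In the remaining case $|\nabla v|<6\rho/\lambda$ and $Y\le|F|\rho W^\vee$. For $p\le2$ we have $|F|\le C|\nabla v|^{p-1}$, so $Y\le C\rho^pW^\vee$. For $p>2$ and any $\eps>0$,
$$
Y\le\frac C\lambda s^{p-2}\rho^2W^\vee\le\Big(\frac\eps\lambda s^p+C_\eps\rho^p\Big)W^\vee.
$$

Altogether $I\le\frac12I+\eps J/\lambda+C_\eps Q$. By \eqref{J} with $\eps$ small, $I\le CQ$. Finally, on edges with $\nabla v<0$ we have
$$
|\nabla\Theta|\,w^+=(1-e^{-\lambda|\nabla v|})W(x)\ge\tfrac12(1\wedge\lambda|\nabla v|)W(x).
$$
Also $|F|\ge c|\nabla v|^{\bar p}$, because $|\nabla v|\le s\le C$. This proves \eqref{k:b}.
\end{proof}

\section{Proof of periodicity under the moment condition}\label{sec:moment}

We assume \eqref{Amom}. Since $pd/(d+p-1)<p$, we may take $\alpha\le p$. Then
\begin{equation}\label{eta}
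\eta(R)\le CR^{-\alpha}\qquad\forall R\ge1.
\end{equation}

\subsection{Random translations}

We first build sums of about $2^k$ jumps that spread over a ball of radius about $2^k$.

\begin{lemma}\label{lem:shift}
Assume that $\supp(\mu)$ spans $\R^d$. There are $L\ge1$ and independent random vectors $T_0,T_1,\dots$ with values in $G_\mu$ such that:
\begin{enumerate}[{\rm(a)}]
\item The law of $T_k$ is a mixture of laws of sums of at most $d2^k$ independent vectors, each with a law bounded by $L\mu$.
\item For $H_k:=T_0+\dots+T_k$ and every measurable $f\ge0$,
\begin{equation}\label{avg}
\int_{B_1(y)}\E f(x+H_k)\dd x\le C2^{-kd}\int_{B_{L2^k}(y)}f\dd x.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_d\in\supp(\mu)$, and $b>0$ such that $|\sum_jt_je_j|\ge2b\sum_j|t_j|$ for all $t\in\R^d$. Then $0<\mu(B_b(e_j))<\infty$. Let $\mu_j$ be the normalized restriction of $\mu$ to $B_b(e_j)$. Take independent variables $Z_{j,i}$ with law $\mu_j$ and $N_j$ uniform on $\{1,\dots,2^k\}$, and set
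$$
T_k:=\sum_{j=1}^d\sum_{i=1}^{N_j}Z_{j,i},
$$
using fresh variables for each $k$. Part (a) is clear.

Once the $Z_{j,i}$ are fixed, two values $N,N'$ of $(N_1,\dots,N_d)$ give vectors at distance at least $b\sum_j|N_j-N_j'|$. So a unit ball contains at most $C$ of the $2^{kd}$ equally likely values of $T_k$. By independence, $\PP(H_k\in B_1(y))\le C2^{-kd}$ for all $y$. Since $|H_k|\le C2^k$, \eqref{avg} follows from Fubini's theorem if $L$ is large enough.
\end{proof}

\subsection{An estimate of Morrey type}

\begin{lemma}\label{lem:gronwall}
Let $u$ be a solution, $q\ge p$, $n\ge1$, $R\ge n^{p/\alpha}$, and $\sigma:=(nR^{-\alpha/p})^{1/2}$. Let $S$ be a sum of at most $2dn$ independent vectors with laws bounded by $L\mu$. Then
$$
\E\int|u(x+S)-u(x)|^q\,w_{R,y}\dd x\le CR^d\big(\sigma^q+nR^{-\alpha}\|u\|_R^q\big).
$$
\end{lemma}

\begin{proof}
Let $0=S_0,S_1,\dots,S_\ell=S$ be the partial sums, and $\pi_i\le L\mu$ the law of $S_{i+1}-S_i$. Put
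$$
\tilde u_i:=u(\cdot+S_i),\qquad a_i:=\sigma+(\tilde u_i-u)_+,\qquad A_i:=\E\int a_i^qw\dd x.
$$
If $S_{i+1}-S_i=z$, then $a_{i+1}\le a_i+|\nabla_z\tilde u_i|$. We use $(a+t)^q\le a^q+C(a^{q-1}t+t^q)$ for $a,t\ge0$, and the independence of $S_i$ and $S_{i+1}-S_i$. This gives
\begin{equation}\label{rec}
A_{i+1}\le A_i+C\,\E\iint\big(a_i^{q-1}|\nabla_z\tilde u_i|+|\nabla_z\tilde u_i|^q\big)\,w\dd\pi_i(z)\dd x.
\end{equation}

Fix $S_i$. Since $\sigma\le1$, Proposition \ref{prop:key}\eqref{k:a} applies to the solutions $u,\tilde u_i$ with $\Theta(t)=(\sigma+t_+)^{q-1}$ and $\lambda=q/\sigma$. By H\"older's inequality, \eqref{eta} and $a_i\ge\sigma$,
\begin{align*}
\iint a_i^{q-1}|\nabla_z\tilde u_i|\,w\dd\pi_i\dd x
&\le\Big(\int a_i^{q-1}w\dd x\Big)^{1-\frac1p}\Big(L\int\Gamma(\tilde u_i)a_i^{q-1}w\dd x\Big)^{\frac1p}\\
&\le\frac{CR^{-\alpha/p}}{\sigma}\int a_i^{q-1}w\dd x\le\frac Cn\int a_i^qw\dd x.
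\end{align*}
By Lemma \ref{lem:cacc} and $\|\tilde u_i\|_R=\|u\|_R$, the other term in \eqref{rec} is at most $CR^{d-\alpha}\|u\|_R^q$. Hence
$$
A_{i+1}\le(1+C/n)A_i+CR^{d-\alpha}\|u\|_R^q,\qquad A_0\le CR^d\sigma^q.
$$
Iterating $\ell\le2dn$ times proves the bound for $(u(\cdot+S)-u)_+$. For the negative part, replace $u$ by $-u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}

By \eqref{per}, we only have to show that a solution $u$ satisfies $\nabla u=0$ $m$-a.e. We may assume $\mu\ne0$.

\step{1}{Reduction to the case where $\supp(\mu)$ spans $\R^d$.}
Let $V$ be the span of $\supp(\mu)$. Take $\psi(x)=\psi_1(x')\psi_2(x'')$ in \eqref{weak}, with $x'\in V$ and $x''\in V^\perp$. Let $\psi_1$ run through a countable subset of $C^\infty_{\textup c}(V)$ that is $C^1$-dense among the test functions supported in each ball of integer radius. We find that $u(\cdot+x'')$ is a solution on $V$ for a.e.\ $x''$. The threshold in \eqref{Amom} increases with the dimension, so \eqref{Amom} holds on $V$. It therefore suffices to treat the case $V=\R^d$.

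\step{2}{Averages at successive scales.}
Condition \eqref{Amom} says that $\theta\alpha-1-(\theta-1)d>0$ for $\theta=p/\alpha$. So we can fix $\theta>p/\alpha\ge1$ such that
$$
\gamma:=\theta\alpha-1-(\theta-1)d>0.
$$
Let $\kappa:=\frac12(\theta\alpha/p-1)>0$, and fix $q\ge p$ with $q>\theta d/\kappa$. Then
\begin{equation}\label{beta}
\beta:=\kappa-(\theta-1)\frac dq>\frac dq.
\end{equation}

Let $n=2^k$ and $R=n^\theta$, so that $\sigma=n^{-\kappa}$. Let $S$ be $H_k$ or $T_{k+1}$. Its law is a mixture of laws to which Lemma \ref{lem:gronwall} applies. We use Jensen's inequality, the bound $w_{R,y}\ge e^{-1}$ on $B_n(y)$, and \eqref{norms}, to get
\begin{equation}\label{morrey}
\begin{aligned}
\|\E u(\cdot+S)-u\|_n&\le C(R/n)^{d/q}\big(\sigma+(nR^{-\alpha})^{1/q}\|u\|_R\big)\\
&\le C\big(n^{-\beta}+n^{-\gamma/q}\|u\|_n\big).
\end{aligned}
\end{equation}
Define $u_k:=\E u(\cdot+H_k)$. Then $u_{k+1}-u_k=\E f(\cdot+H_k)$ with $f=\E u(\cdot+T_{k+1})-u$. By Jensen's inequality, \eqref{avg} and \eqref{norms}, $\|u_{k+1}-u_k\|_1\le C\|f\|_{2^k}$. So \eqref{morrey} gives, for every solution $u$ and all $k$,
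\begin{equation}\label{chain}
\|u_k-u\|_{2^k}+\|u_{k+1}-u_k\|_1\le C\big(2^{-k\beta}+2^{-k\gamma/q}\|u\|_{2^k}\big).
\end{equation}

\step{3}{The averages converge to a periodic function.}
Since $u$ is bounded, the right-hand side of \eqref{chain} is summable. Hence $u_k$ converges in $\|\cdot\|_1$, and a.e., to some $\bar u\in L^\infty(\R^d)$. By Jensen's inequality, \eqref{avg} and Lemma \ref{lem:cacc},
$$
\int_{B_1(y)}\Gamma(u_k)\dd x\le C2^{-kd}\int_{B_{L2^k}(y)}\Gamma(u)\dd x\le C\eta(L2^k)\longrightarrow0.
$$
Fatou's lemma gives $\nabla\bar u=0$ $m$-a.e., so $\bar u$ is $G_\mu$-periodic.

\step{4}{Conclusion.}
The function $u':=u-\bar u$ has the same increments as $u$, so it is a solution. Since $H_k\in G_\mu$, its averages are $u'_k=u_k-\bar u$, and they tend to $0$ in $\|\cdot\|_1$. We apply \eqref{chain} to $u'$ and use $\|u'\|_{2^j}\le C\|u'\|_{2^k}$ for $j\ge k$. This yields
$$
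\|u'\|_{2^k}\le\|u'-u'_k\|_{2^k}+C\sum_{j\ge k}\|u'_{j+1}-u'_j\|_1\le C2^{-k\beta}+C2^{-k\gamma/q}\|u'\|_{2^k}.
$$
For large $k$ the last term is absorbed, so $\|u'\|_{2^k}\le C2^{-k\beta}$. By \eqref{norms} and \eqref{beta},
$$
\|u'\|_1\le2^{kd/q}\|u'\|_{2^k}\le C2^{-k(\beta-d/q)}\longrightarrow0.
$$
Thus $u=\bar u$ a.e. \qed

\section{Proof of periodicity for heavy tails}\label{sec:tails}

\subsection{Propagation of the maximum}

For $v\in L^\infty(\R^d)$ and $\eps>0$, let
$$
E_\eps(v):=\{v>\esssup v-\eps\}.
$$

\begin{lemma}\label{lem:slide}
Let $u\in L^\infty(\R^d)$ and $g\in\R^d$. Assume that for each function $v=\pm(u(\cdot+kg)-u)$, $k\ge1$,
\begin{equation}\label{meet}
\big|E_\eps(v)\cap(E_\eps(v)-g)\big|>0\qquad\forall\eps>0.
\end{equation}
Then $g$ is a period of $u$.
\end{lemma}

\begin{proof}
Let $v_k:=u(\cdot+kg)-u=\sum_{j=0}^{k-1}v_1(\cdot+jg)$ and $M_k:=\esssup v_k$. Then $M_k\le kM_1$, and we prove equality by induction. Suppose that $M_k=kM_1$. For a.e.\ $x$ such that $x$ and $x+g$ lie in $E_\eps(v_k)$, the inequality $v_k(x+g)>kM_1-\eps$ forces $v_1(x+kg)>M_1-\eps$. Therefore
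$$
v_{k+1}(x)=v_k(x)+v_1(x+kg)>(k+1)M_1-2\eps,
$$
and $M_{k+1}=(k+1)M_1$. Since $|M_k|\le2\|u\|_\infty$, we get $M_1=0$. The same argument for $-u$ gives $v_1=0$ a.e.
\end{proof}

From now on $v$ is the difference of two solutions and $E_\eps=E_\eps(v)$. We let $\nu$ be the probability measure proportional to $e^{\lambda v}w_{R,0}\dd x$.

\begin{lemma}\label{lem:onestep}
For every $\eps>0$, the set
$$
E_\eps^*:=\big\{x\in E_\eps:\ \mu(\{z:x+z\notin E_{2\eps}\})<\eps\big\}
$$
has positive Lebesgue measure.
\end{lemma}

\begin{proof}
If $x\in E_\eps$ and $x+z\notin E_{2\eps}$, then $(\nabla_zv(x))_->\eps$. So for $\lambda\ge\max\{1,1/\eps\}$, Proposition \ref{prop:key}\eqref{k:b} gives
$$
\eps\,\nu(E_\eps\setminus E_\eps^*)\le C\eps^{-\bar p}\eta(R).
$$
Fix $R$ such that the right-hand side is less than $\eps/2$. As $\lambda\to\infty$ we have $\nu(E_\eps)\to1$, so $\nu(E^*_\eps)>0$ for large $\lambda$.
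\end{proof}

\subsection{Proof of Theorem \ref{thm:tails}}

In the first three cases we check \eqref{meet} for a set of vectors $g$ that generates a closed subgroup containing $G_\mu$.

\step{1}{Uniformly continuous solutions.}
Let $g\in\supp(\mu)$ and $\eps'>0$. Choose $r>0$ such that $|v(x)-v(x')|<\eps'/2$ whenever $|x-x'|<r$. Take $\eps<\min\{\eps'/4,\mu(B_r(g))\}$. For every $x\in E_\eps^*$ there is $z\in B_r(g)$ with $x+z\in E_{2\eps}$, and then $x+g\in E_{\eps'}$. So \eqref{meet} follows from Lemma \ref{lem:onestep}. This proves \eqref{t:uc}.

\step{2}{Overlapping translates.}
Let $g$ be as in \eqref{t:overlap}. There is a finite measure $\pi\ne0$ such that both $\pi$ and its translate by $g$ are bounded by $\mu+\delta_0$. Let $2\eps<\pi(\R^d)$. For each $x\in E_\eps^*$, the set of $z$ such that $x+z$ and $x+z+g$ both lie in $E_{2\eps}$ has positive $\pi$-measure. By Fubini's theorem, some $z$ has this property for a set of $x$ of positive measure. This gives \eqref{meet}.

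If $g$ is an atom of $\mu$, a small multiple of $\delta_0$ can serve as $\pi$. If $\mu\ge f\dd z$ with $0\le f\in L^1$ and $f\ne0$, then $\int f(z)\wedge f(z+g)\dd z>0$ for all small $g$. This proves \eqref{t:overlap}.

\step{3}{Cram\'er's condition.}
The function $\Psi(\xi):=\int(1-\cos(\xi\cdot z))\dd\mu_0(z)$ is continuous and bounded away from zero at infinity. Its zeros form a group, so $0$ is the only zero. In particular $\supp(\mu_0)$ spans $\R^d$, and $\Psi(\xi)\ge c(|\xi|^2\wedge1)$. By Plancherel's theorem, for any fixed $g\in\R^d$,
\begin{equation}\label{planch}
\|\nabla_gf\|_{L^2}^2\le C_g\int\|\nabla_zf\|_{L^2}^2\dd\mu_0(z)\qquad\forall f\in L^2(\R^d).
\end{equation}

Fix $\eps>0$, take $\lambda=(4d/\eps)\log R$, and let $R\to\infty$. Then
$$
\nu(\R^d\setminus E_\eps)\le\frac{CR^de^{-\lambda\eps/2}}{\int_{E_{\eps/2}}w_{1,0}\dd x}\longrightarrow0.
$$
Moreover $\eta(R)\le CR^{-p/2}+\mu(\{|z|>\sqrt R\})$, so $\lambda^{\bar p}\eta(R)\to0$ by the logarithmic moment. For each $\tau\in(0,1)$, Proposition \ref{prop:key}\eqref{k:b} then shows that
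\begin{equation}\label{prob}
(\nu\otimes\mu_0)\big(\{\lambda(\nabla v)_->\tau\}\big)\le C\tau^{-\bar p-1}\lambda^{\bar p}\eta(R)\longrightarrow0.
\end{equation}

Let $f^2$ be the density of $\nu$, with $f\geq0$. Since $\nabla_z(f^2)$ has zero integral,
$$
\|\nabla_zf\|_{L^2}^2\le\|\nabla_z(f^2)\|_{L^1}=2\int(\nabla_z(f^2))_-\dd x\le2\int1\wedge\Big(\lambda(\nabla_zv)_-+\frac{|z|}R\Big)\dd\nu.
$$
By \eqref{planch} and \eqref{prob}, $\|\nabla_gf\|_{L^2}\to0$. If $E_\eps\cap(E_\eps-g)$ were null, we would have instead
$$
\|\nabla_gf\|_{L^2}\ge\nu(E_\eps)^{1/2}-\nu(\R^d\setminus E_\eps)^{1/2}\longrightarrow1.
$$
So \eqref{meet} holds for all $g$, which proves \eqref{t:cramer}.

\step{4}{Nonlinearities that are linear up to second order.}
Dividing $\varphi$ by $a$, we may assume $a=1$. For $K$ large enough,
\begin{equation}\label{K}
\frac{e^{Kt}-1}K\ge\varphi(t)\qquad\text{for }|t|\le2\|u\|_\infty.
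\end{equation}
Indeed, the left-hand side increases with $K$. By Taylor's formula, \eqref{K} holds on some interval $[-t_0,t_0]$ for one value of $K$, hence for all larger ones. As $K\to\infty$, the left-hand side tends to $+\infty$ uniformly for $t\ge t_0$. For $t\le-t_0$ it is at least $-1/K$, which is eventually larger than $\varphi(-t_0)\ge\varphi(t)$.

Let $f_\pm:=e^{\pm Ku}$ and $0\le\psi\in C^\infty_{\textup c}(\R^d)$. On an edge with $t=\nabla u$,
\begin{align*}
K\varphi(t)\nabla(\psi f_+)-\nabla f_+\nabla\psi
&=(\psi f_+)(x)\big(e^{Kt}-1-K\varphi(t)\big)\\
&\quad+(\psi f_+)(x+z)\big(e^{-Kt}-1-K\varphi(-t)\big),
\end{align*}
which is nonnegative by \eqref{K}. The term $\varphi(t)\nabla(\psi f_+)$ has zero integral by Lemma \ref{lem:test}, since $\psi f_+/w\in\mathcal A$. Hence
$$
\int f_+\,\Levy^\mu[\psi]\dd x=-\frac12\iint\nabla f_+\nabla\psi\dd m\ge0.
$$
The same applies to $-u$, so $\Levy^\mu[f_\pm]\ge0$ in $\mathcal D'(\R^d)$.

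Let $P_t$ be the Markov convolution semigroup generated by $\Levy^\mu$. Mollifying, we see that $P_tf_\pm$ increases with $t$. Its limit $h_\pm\ge f_\pm$ is bounded and invariant under $P_t$, so $\Levy^\mu[h_\pm]=0$. By Theorem \ref{thm:linear}, $h_\pm$ are $G_\mu$-periodic. Their product is then $G_\mu$-periodic too, hence invariant under $P_t$. Since $f_+f_-=1$,
$$
0\le h_+h_--1=(h_+-f_+)h_-+f_+(h_--f_-)\le C\sum_\pm(h_\pm-f_\pm).
$$
Apply $P_t$ and let $t\to\infty$. The right-hand side tends to zero, so $h_+h_-=1$, and therefore $f_+=h_+$. Thus $u=K^{-1}\log h_+$ is $G_\mu$-periodic. This proves \eqref{t:smooth}. \qed

\section{Examples of operators}\label{sec:ex}

In this section $\varphi(t)=|t|^{p-2}t$ with any $p\in(1,\infty)$.

\begin{example}[Arbitrary kernels]
Let $\dd\mu=J(z)\dd z$, where $J\ge0$ is even, not a.e.\ zero, and $\int(|z|\wedge1)^pJ\dd z<\infty$. The Liouville property holds by Theorem \ref{thm:tails}\eqref{t:overlap}. No pointwise bound on $J$ is needed.
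\end{example}

\begin{example}[Mean values and other compactly supported measures]
Theorem \ref{thm:moment} applies to every compactly supported $\mu$ satisfying \eqref{Amu}. For $d\ge2$ and the surface measure of a sphere, as in \cite{dTL}, the Liouville property holds. The theorem also covers symmetrized diffuse measures on compact Kronecker sets (cf.\ \cite[Chapter 5]{Ru}). Such a measure is singular with respect to each of its nontrivial translates and fails Cram\'er's condition, so parts \eqref{t:overlap} and \eqref{t:cramer} of Theorem \ref{thm:tails} say nothing about it.
\end{example}

\begin{example}[Anisotropic fractional $p$-Laplacians]
Let $0<s<1$ and, in polar coordinates, $\dd\mu=r^{-1-sp}\dd r\dd\varsigma(\omega)$. Here $\varsigma$ is any symmetric probability measure on the sphere whose support spans $\R^d$. Let $\mu_0$ be the normalized restriction of $\mu$ to $\{1<r<2\}$. By compactness, for small $\delta>0$,
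$$
\sup_{|e|=1}\varsigma(\{\omega:|e\cdot\omega|\le\delta\})<1.
$$
By the Riemann--Lebesgue lemma in $r$, this supremum bounds $\limsup_{|\xi|\to\infty}|\widehat{\mu_0}(\xi)|$. The Liouville property holds by Theorem \ref{thm:tails}\eqref{t:cramer}.
\end{example}

\begin{example}[Finite differences]
Let $\mu=\delta_c+\delta_{-c}+\sum_{i=1}^d(\delta_{e_i}+\delta_{-e_i})$, where $(e_i)$ is the canonical basis and $c\ne0$. By Corollary \ref{cor:liouville}(iii), the Liouville property holds if and only if $1,c_1,\dots,c_d$ are linearly independent over $\Q$. This is the condition found in \cite{ADEJ18} for $p=2$.
\end{example}

\appendix

\section{Proof of Lemma \ref{lem:test}}\label{app}

Let $u$ be a solution. First let $\psi\in L^\infty(\R^d)$ be compactly supported with $\Gamma(\psi)\in L^1(\R^d)$. Its mollifications $\psi_\eps$ are supported in a fixed compact set $B$, and $\nabla\psi_\eps\to\nabla\psi$ in $L^p(m)$. On the edges with an endpoint in $B$, the function $\varphi(\nabla u)$ belongs to $L^{p/(p-1)}(m)$. So \eqref{weak} holds for $\psi$.

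Next let $\chi(x):=1\wedge(2-|x-y|)_+$ and take $\psi=u\chi^p$. We have
$$
\big|\nabla(u\chi^p)-(\chi^\vee)^p\nabla u\big|\le p\|u\|_\infty(\chi^\vee)^{p-1}|\nabla\chi|.
$$
By \eqref{weak} and H\"older's inequality,
$$
\iint|\nabla u|^p(\chi^\vee)^p\dd m\le C\iint|\nabla\chi|^p\dd m\le C\int(|z|\wedge1)^p\dd\mu(z).
$$
The bound does not depend on $y$, so $u\in\mathcal A$.

Finally, let $f\in\mathcal A$ and $w_k:=(w-1/k)_+$. Then \eqref{weak} holds for $fw_k$. Since $w_k\le w$ and $|\nabla w_k|\le|\nabla w|$,
$$
|\varphi(\nabla u)\nabla(fw_k)|\le C_f\,|\nabla u|^{p-1}\big(|\nabla f|+\rho\big)w^\vee.
$$
The right-hand side is in $L^1(m)$ by Young's inequality and \eqref{sym}. We conclude by dominated convergence as $k\to\infty$. \qed

\end{document}
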